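\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{nota}{Notation}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\grad}{\nabla}
\newcommand{\lap}{\Delta}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Jap}[1]{\langle #1\rangle}

\title{A short proof of the dissipation estimate of the Fisher information for the Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Ji's lower bound for the dissipation of the Fisher information along the space-homogeneous Landau equation with very soft and Coulomb potentials. Earlier arguments rely on a $\Gamma_2$ inequality on the projective plane. We replace it with Wirtinger's inequality, applied on great circles. The monotonicity theorem of Guillen and Silvestre is obtained along the way. The resulting estimate has the weight $\Jap{v}^{\gamma}$ in place of $\Jap{v}^{\gamma-2}$, and no constant error term.
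\end{abstract}

\maketitle

\section{Introduction}

This note concerns the regularizing effect of the space-homogeneous Landau equation
\begin{equation}\label{eq:landau}
\partial_t f=q(f),\qquad
q(f)(v)=\partial_{v_i}\int_{\R^3}\alpha(|v-w|)\,a_{ij}(v-w)\,(\partial_{v_j}-\partial_{w_j})[f(v)f(w)]\dd w .
\end{equation}
We take $a_{ij}(z)=|z|^2\delta_{ij}-z_iz_j$ and $\alpha(r)=r^\gamma$ with $-3\le\gamma<-2$. These are the very soft potentials, and the endpoint $\gamma=-3$ is the Coulomb potential. Guillen and Silvestre \cite{GS} ruled out blow-up in this range by showing that the following functional never increases.

\begin{defn}[The Fisher information]
The Fisher information of a positive function $f$ on $\R^3$ is
\[
i(f):=\int_{\R^3}f\,|\grad\log f|^2\dd v .
\]
\end{defn}

The flow preserves mass and energy and does not increase the entropy. If $M_0,E_0,H_0$ are the initial values of these quantities, then at all times
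\begin{equation}\label{eq:hydro}
\int_{\R^3}f\dd v=M_0,\qquad \int_{\R^3}f|v|^2\dd v= E_0,\qquad \int_{\R^3}f\log f\dd v\le H_0 .
\end{equation}
By a \emph{solution} on $[0,T]$ we mean a classical solution that is smooth and positive for $t>0$, obeys \eqref{eq:hydro}, and satisfies
\begin{equation}\label{eq:decay}
\sum_{k=0}^3|\grad^kf(t,v)|\le C\Jap{v}^{-6}\qquad\text{locally uniformly in }t\in(0,T].
\end{equation}
The constant in \eqref{eq:decay} does not enter the estimates. This class contains the Schwartz solutions of \cite[Theorem 1.2]{GS}, which are the ones to which the a priori estimate of \cite{Ji} is applied. We prove the following.

\begin{thm}\label{thm:main}
Let $\gamma\in[-3,-2)$, and let $f$ be a solution of \eqref{eq:landau} whose initial mass, energy, and entropy are $M_0,E_0,H_0$. Then $i(f)$ is non-increasing, and for $t\in(0,T]$,
\begin{equation}\label{eq:main}
-\partial_t i(f)\ge c_1\int_{\R^3}\Jap{v}^{\gamma}f\norm{\grad^2\log f}^2\dd v-4M_0\, i(f),
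\end{equation}
where $c_1>0$ depends only on $M_0,E_0,H_0$. At any time where $i(f)$ is not differentiable, \eqref{eq:main} holds for each Dini derivative.
\end{thm}

The main theorem of Ji \cite[Theorem 1.1]{Ji} is the same inequality with the weight $\Jap{v}^{\gamma-2}$ and the error $C_1M_0\,i(f)+C_2M_0^2$, for absolute constants $C_1,C_2$. Since $\Jap{v}^\gamma\ge\Jap{v}^{\gamma-2}$, it follows from Theorem \ref{thm:main} with $C_1=4$ and $C_2=0$.

Ji used his estimate to show that the Fisher information becomes finite at once when $2-\gamma$ moments are bounded, and he deduced the existence of global smooth solutions for such data. Desvillettes, Golding, Gualdani, and Loher \cite{DGGL} obtained a weaker bound on $i(f)$ in the Coulomb case by another route, which takes the monotonicity as an input. With \eqref{eq:main}, Ji's argument for the bound on $i(f)$ needs two moments fewer.

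\begin{thm}\label{thm:decay}
In the setting of Theorem \ref{thm:main}, suppose also that the initial datum satisfies $\int f_0|v|^{-\gamma}\dd v\le W_0$. Then
\[
i(f(t))\le C_0\Big(1+\frac1t\Big)\qquad\text{for }0<t\le T,
\]
where $C_0$ depends only on $\gamma,T,M_0,E_0,W_0,H_0$.
\end{thm}

The proof of the dissipation estimate in \cite{Ji} builds on two substantial results. One is the dissipation formula of \cite{GS}, derived by lifting the equation to $\R^6$. The other is the Bakry--\'Emery $\Gamma_2$ inequality for even functions on $S^2$, proved in \cite[Section 9]{GS} and improved in \cite{JiSphere}. The dissipation is then split into parallel, radial, and spherical parts, and two of these are recombined. This leads to a coercivity estimate for a kernel quadratic in $a$, and to an error term that is treated with a smooth cutoff and a further integration by parts. The later second-order estimates of Tabary \cite{Tabary} and Xu \cite{Xu} rest on the same formula and the same $\Gamma_2$ inequality.

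Our proof follows a single vector field on $\R^6$,
\[
U(v,w)=|v-w|^{\gamma/2}\,(v-w)\times\big(\grad\log f(v)-\grad\log f(w)\big).
\]
With $F=f(v)f(w)$ and $r=|v-w|$, it consists of three steps:
\begin{align*}
-\partial_t i(f)&=\iint F|\grad U|^2-\frac{\gamma^2}{2}\iint F\frac{|U|^2}{r^2} &&\text{(two integrations by parts)},\\
\iint F|\grad U|^2&\ge 8\iint F\frac{|U|^2}{r^2} &&\text{(Wirtinger's inequality on great circles)},\\
\iint F|\grad U|^2&\ge c_0\int\Jap{v}^\gamma f\norm{\grad^2\log f}^2-8M_0\,i(f) &&\text{(the product rule and ellipticity)}.
\end{align*}
Since $\gamma^2/2<8$, the theorem follows. We need no lifted flow, no splitting of the gradient, and no curvature or spectral theory on $S^2$. No result of \cite{GS,Ji,JiSphere} is used in the proof.

Several ideas are borrowed. The first line is the formula of Guillen and Silvestre, and the plan of absorbing its negative term by the symmetry $F(v,w)=F(w,v)$ is theirs. Our derivation of the formula is related to that of Zhu \cite{Zhu}, who uses the commutation of rotations with the Laplacian. Extracting the Hessian from the leftover dissipation, after truncating the kernel, is Ji's idea. Xu \cite{Xu} also retains the full gradient, and for the Coulomb Fisher information weighted by $\Jap{v}^{-1}$ he obtains the Hessian weight $\Jap{v}^{-4}$, the analogue of ours. The one-dimensional inequality goes back to \'Emery and Yukich \cite{EY}. The main new point, to our knowledge, is that this one-dimensional inequality suffices.

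\begin{nota}
We write $\Jap{v}=(1+|v|^2)^{1/2}$, and $\norm{\cdot}$ is the Frobenius norm. On functions of $(v,w)$, the operators $\grad$ and $\lap$ act in all six variables. Double integrals are over $\R^6$ with respect to $\mathrm{d}v\,\mathrm{d}w$.
\end{nota}

\section{Preliminaries}

This section contains the dissipation formula, the inequality on the circle, and the ellipticity bound. Each is known in some form, and we include complete proofs.

\subsection{The formula for the dissipation of the Fisher information}

We first compute with functions for which convergence is not an issue. Call a smooth positive function $g$ on $\R^3$ \emph{tame} if $g\le C\Jap{v}^{-6}$ and the derivatives of $\log g$ of orders one to three are bounded. The first variation of $i$ at $g$ in a direction $h$ is
\begin{equation}\label{eq:variation}
\int_{\R^3}\big(2\grad\log g\cdot\grad h-|\grad\log g|^2h\big)\dd v=-\int_{\R^3}\varphi_g\,h\dd v,
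\qquad \varphi_g:=2\lap\log g+|\grad\log g|^2 .
\end{equation}
The dissipation at $g$ is therefore
\[
D(g):=\int_{\R^3}\varphi_g\,q(g)\dd v .
\]
We set $z=v-w$, $r=|z|$, $n=z/r$, and
\[
F=g(v)g(w),\qquad \xi=\grad\log g(v)-\grad\log g(w),\qquad G=z\times\xi,\qquad U=r^{\gamma/2}G .
\]
Exchanging $v$ and $w$ changes the signs of $z$ and $\xi$ and leaves $F$ and $U$ unchanged. For tame $g$ we have $|\xi|\le Cr$, so $|G|\le Cr^2$ and $|\grad G|\le Cr$. Thus $F|\grad U|^2$ and $F|U|^2/r^2$ are $O(Fr^{\gamma+2})$, and both are integrable.

\begin{lemma}[Compare {\cite[Lemma 8.2]{GS}}]\label{lem:formula}
For every tame $g$,
\[
D(g)=\iint F|\grad U|^2-\frac{\gamma^2}{2}\iint F\frac{|U|^2}{r^2}.
\]
\end{lemma}

\begin{proof}
Let $L=\lap+\grad\log F\cdot\grad$ on $\R^6$, acting componentwise. The classical identity
\[
\grad\varphi_g=2(\lap+\grad\log g\cdot\grad)\grad\log g
\]
gives $\grad\varphi_g(v)-\grad\varphi_g(w)=2L\xi$. We integrate by parts in $v$, symmetrize, and use $X\cdot a(z)Y=(z\times X)\cdot(z\times Y)$:
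\[
D(g)=-\frac12\iint F r^\gamma\big(\grad\varphi_g(v)-\grad\varphi_g(w)\big)\cdot a(z)\xi=-\iint Fr^\gamma\,G\cdot(z\times L\xi).
\]
By the product rule,
\[
LG=z\times L\xi+(Lz)\times\xi+2\sum_{k=1}^3e_k\times(\partial_{v_k}-\partial_{w_k})\xi .
\]
The second term vanishes because $Lz=\xi$. The third vanishes because $\operatorname{curl}\grad\log g=0$. Hence $z\times L\xi=LG$. Since $F\,LG=\grad\cdot(F\grad G)$, a second integration by parts gives
\[
D(g)=\iint F\,\grad(r^\gamma G):\grad G .
\]
There are no boundary terms: the flux is $O(Fr^{\gamma+3})$, so it is integrable at infinity and bounded near the diagonal, which has codimension three. Finally,
\[
\grad(r^\gamma G):\grad G=\grad(r^{\gamma/2}U):\grad(r^{-\gamma/2}U)=|\grad U|^2-\frac{\gamma^2}{4r^2}|\grad r|^2|U|^2,
\]
and $|\grad r|^2=2$ on $\R^6$.
\end{proof}

\subsection{An inequality on the circle}

\begin{lemma}[After \cite{EY}]\label{lem:circle}
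If $\psi:\R\to\R$ is smooth and $\pi$-periodic, then
\[
\int_0^{2\pi}e^\psi(\psi'')^2\dd\theta\ge4\int_0^{2\pi}e^\psi(\psi')^2\dd\theta .
\]
\end{lemma}

\begin{proof}
Let $h=2e^{\psi/2}$. Since $\int e^\psi\psi''(\psi')^2=-\frac13\int e^\psi(\psi')^4$,
\[
\int(h'')^2=\int e^\psi\Big(\psi''+\frac12(\psi')^2\Big)^2=\int e^\psi(\psi'')^2-\frac1{12}\int e^\psi(\psi')^4\le\int e^\psi(\psi'')^2 .
\]
The function $h'$ has period $\pi$ and mean zero. Wirtinger's inequality gives $\int(h'')^2\ge4\int(h')^2=4\int e^\psi(\psi')^2$.
\end{proof}

\subsection{Known results}

The next lemma is the usual lower bound for the diffusion matrix \cite{DV,Silvestre}, written for a bounded potential.

\begin{lemma}\label{lem:elliptic}
There is $c_0=c_0(M_0,E_0,H_0)>0$ such that every $f\ge0$ obeying \eqref{eq:hydro} satisfies
\[
\int_{\R^3}\Jap{v-w}^\gamma\,|(v-w)\times X|^2f(w)\dd w\ge c_0\Jap{v}^\gamma|X|^2\qquad\text{for all }v,X\in\R^3 .
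\]
\end{lemma}

\begin{proof}
Assume $|X|=1$, and put $R=2\sqrt{E_0/M_0}$. The mass of $f$ outside $B_R$ is at most $M_0/4$. The set
\[
S=\{w\in B_R:|(v-w)\times X|<\delta\}
\]
lies in a cylinder of radius $\delta$ and length $2R$, so $|S|\le2\pi R\delta^2$. For $\lambda>0$, integrate Young's inequality $fy\le f\log f+e^y$ with $y=\lambda\mathbf 1_S(w)-|w|^2$ to get
\[
\lambda\int_Sf\dd w\le E_0+H_0+\pi^{3/2}+2\pi R\delta^2e^\lambda .
\]
Choose $\lambda=4(E_0+|H_0|+7)/M_0$, and then $\delta$ so that the last term equals $1$. Then $S$ carries mass at most $M_0/4$, and $B_R\setminus S$ carries mass at least $M_0/2$. On the latter set, $|(v-w)\times X|\ge\delta$ and $\Jap{v-w}\le(1+R)\Jap{v}$. So $c_0=\frac12M_0\delta^2(1+R)^{-3}$ works.
\end{proof}

We quote one more result, which is needed only for Theorem \ref{thm:decay}.

\begin{thm}[Lemma 8 from \cite{CDH}]\label{thm:moments}
For $\kappa>2$, a solution of \eqref{eq:landau} satisfies
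\[
\int_{\R^3}\Jap{v}^\kappa f(t)\dd v\le C\Big(\int_{\R^3}\Jap{v}^\kappa f_0\dd v+t\Big),\qquad C=C(\gamma,\kappa,M_0,E_0,H_0).
\]
\end{thm}

\section{A priori estimate for the dissipation of the Fisher information}

We first explain how Theorem \ref{thm:decay} follows from Theorem \ref{thm:main}, by the argument of \cite{Ji}.

\begin{proof}[Proof of Theorem \ref{thm:decay}]
By the Cauchy--Schwarz inequality,
\[
i(f)^2=\Big(\int_{\R^3}f\lap\log f\dd v\Big)^2\le3\int_{\R^3}\Jap{v}^{-\gamma}f\dd v\int_{\R^3}\Jap{v}^\gamma f\norm{\grad^2\log f}^2\dd v .
\]
Theorem \ref{thm:moments} bounds the first factor on $[0,T]$, so \eqref{eq:main} gives $-\partial_ti(f)\ge c_2\,i(f)^2-4M_0\,i(f)$ for some $c_2>0$. The function $y=1/i(f)$ is positive, and it is continuous by Lemma \ref{lem:approx}. Its Dini derivatives satisfy $y'\ge c_2-4M_0y$ on $(0,T]$. Integrating, we find
\[
i(f(t))\le\frac{4M_0}{c_2(1-e^{-4M_0t})}\le\frac1{c_2}\Big(4M_0+\frac1t\Big).\qedhere
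\]
\end{proof}

We turn to Theorem \ref{thm:main}. The following lemma controls the negative term in Lemma \ref{lem:formula}.

\begin{lemma}\label{lem:hardy}
For every tame $g$,
\[
\iint F|\grad U|^2\ge8\iint F\frac{|U|^2}{r^2}.
\]
\end{lemma}

\begin{proof}
Write $(v,w)=(y+\frac r2n,\,y-\frac r2n)$, so that $\mathrm{d}v\,\mathrm{d}w=r^2\dd n\dd r\dd y$. We fix $y\in\R^3$ and $r>0$, and prove the inequality for the integrals over $n\in S^2$.

For $\nu\in S^2$, let $C_\nu$ be the great circle orthogonal to $\nu$, parametrized by $n(\theta)$ with $n'=\nu\times n$. Let $\psi(\theta)$ be the value of $\log F$ along this circle. A half turn exchanges $v$ and $w$, so $\psi$ is $\pi$-periodic. Moreover,
\[
\psi'=\frac r2(\nu\times n)\cdot\xi=\frac12r^{-\gamma/2}\,\nu\cdot U .
\]
Thus $\nu\cdot U$ is a constant multiple of $\psi'$ along the circle. The point $(v,w)$ moves in $\R^6$ with speed $r/\sqrt2$, so Lemma \ref{lem:circle} gives
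\begin{equation}\label{eq:onecircle}
\frac{r^2}{2}\int_{C_\nu}F\sum_{j=1}^6(\nu\cdot\partial_jU)^2\dd n
\ge\int_0^{2\pi}F\Big(\frac{\mathrm d}{\mathrm d\theta}\,\nu\cdot U\Big)^2\dd\theta
\ge4\int_{C_\nu}F\,(\nu\cdot U)^2\dd n .
\end{equation}

Now integrate \eqref{eq:onecircle} over $\nu\in S^2$. We may replace $\int_{S^2}\int_{C_\nu}\dd n\dd\nu$ by $\int_{S^2}\int_{C_n}\dd\nu\dd n$, since both are the rotation-invariant measure of mass $8\pi^2$ on orthonormal pairs $(n,\nu)$. For any vector $X$,
\[
\int_{C_n}(\nu\cdot X)^2\dd\nu\le\pi|X|^2,\qquad\text{with equality if }X\perp n .
\]
We apply the inequality to $X=\partial_jU$ and the equality to $X=U$. The result is
\[
\frac{r^2}{2}\int_{S^2}F|\grad U|^2\dd n\ge4\int_{S^2}F|U|^2\dd n .\qedhere
\]
\end{proof}

\begin{remark}
The $\Gamma_2$ inequalities of \cite{GS} and \cite{JiSphere} give the better constants $19/2$ and $11$ in place of $8$. Any constant larger than $9/2$ is enough for our purpose.
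\end{remark}

\begin{prop}\label{prop:coercive}
Let $f\ge0$ obey \eqref{eq:hydro}, and let $g\ge f$ be tame, with mass $M$. Then
\[
\iint F|\grad U|^2\ge c_0\int_{\R^3}\Jap{v}^\gamma g\norm{\grad^2\log g}^2\dd v-8M\,i(g),
\]
where $c_0$ is the constant of Lemma \ref{lem:elliptic}.
\end{prop}

\begin{proof}
Let $X_k=\partial_k\grad\log g(v)$, $k=1,2,3$, be the columns of the Hessian. They do not depend on $w$. By the product rule,
\[
\partial_{v_k}U=r^{\gamma/2}\big(z\times X_k+(Be_k)\times\xi\big),\qquad B=I_3+\frac\gamma2\,n\otimes n .
\]
The eigenvalues $1,1,1+\gamma/2$ of $B$ lie in $[-1,1]$, so
\[
\sum_k|(Be_k)\times\xi|^2\le\sum_k|e_k\times\xi|^2=2|\xi|^2 .
\]
Using in turn $r^\gamma\ge\Jap{z}^\gamma$, then $|x+y|^2\ge\frac12|x|^2-|y|^2$, then $\Jap{z}^\gamma\le1$, we obtain
\[
|\grad_vU|^2\ge\frac12\Jap{z}^\gamma\sum_{k=1}^3|z\times X_k|^2-2|\xi|^2 .
\]
By symmetry, $\iint F|\grad U|^2=2\iint F|\grad_vU|^2$. Also $\iint F|\xi|^2=2M\,i(g)$, because $\int\grad g=0$. Therefore
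\[
\iint F|\grad U|^2\ge\sum_{k=1}^3\int_{\R^3}g(v)\Big(\int_{\R^3}\Jap{v-w}^\gamma|(v-w)\times X_k|^2g(w)\dd w\Big)\dd v-8M\,i(g).
\]
Since $g\ge f$, Lemma \ref{lem:elliptic} bounds the inner integral from below by $c_0\Jap{v}^\gamma|X_k|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g\ge f(t)$ be tame, with mass $M$. Lemmas \ref{lem:formula} and \ref{lem:hardy} give
\[
D(g)\ge\Big(1-\frac{\gamma^2}{16}\Big)\iint F|\grad U|^2\ge\frac7{16}\iint F|\grad U|^2\ge0 .
\]
By Proposition \ref{prop:coercive}, with $c_1=\frac7{16}c_0$,
\begin{equation}\label{eq:static}
D(g)\ge c_1\int_{\R^3}\Jap{v}^\gamma g\norm{\grad^2\log g}^2\dd v-4M\,i(g).
\end{equation}
Formally, the choice $g=f(t)$ gives the theorem.

Since $f(t)$ need not be tame, we take $g=f(t)+\eps\Jap{v}^{-6}$, integrate in time, and let $\eps\to0$ using Lemma \ref{lem:approx}. From $D(g)\ge0$ we see that $i(f)$ is non-increasing. From \eqref{eq:static} and Fatou's lemma we get, for $0<s<t\le T$,
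\[
i(f(s))-i(f(t))\ge\int_s^t\Big(c_1\int_{\R^3}\Jap{v}^\gamma f\norm{\grad^2\log f}^2\dd v-4M_0\,i(f)\Big)\dd\tau .
\]
The integrand is lower semicontinuous in $\tau$, by Fatou's lemma and the continuity of $i(f)$. Dividing by $t-s$ and letting either endpoint tend to the other proves \eqref{eq:main}.
\end{proof}

\appendix
\section{Approximation by tame functions}

The following routine lemma justifies the computation without any lower bound on $f$.

\begin{lemma}\label{lem:approx}
Let $f$ be a solution, let $0<s<t\le T$, and set $m=\Jap{v}^{-6}$ and $f_\eps=f+\eps m$. Then $f_\eps(\tau)$ is tame for $\eps>0$ and $\tau\in[s,t]$. The function $i(f)$ is continuous on $[s,t]$, and $i(f_\eps)\to i(f)$ there pointwise and boundedly as $\eps\to0$. Moreover,
\[
i(f(s))-i(f(t))=\lim_{\eps\to0}\int_s^tD(f_\eps(\tau))\dd\tau .
\]
\end{lemma}

\begin{proof}
Constants are uniform in $\tau\in[s,t]$ and $\eps\in[0,1]$. By \eqref{eq:decay}, $|\grad^kf_\eps|\le Cm$ for $k\le3$. Since $f_\eps\ge\eps m$, the function $f_\eps$ is tame for $\eps>0$.

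Choose $A$ so that $f_\eps+\norm{\grad^2f_\eps}\le Am(v)$ on $B_1(v)$, for every $v$. Apply Taylor's formula at $v$ in the direction of $-\grad f_\eps(v)$, with step $\ell=(f_\eps(v)/(Am(v)))^{1/2}\le1$. It gives $0\le\frac32f_\eps(v)-\ell|\grad f_\eps(v)|$. Hence
\[
\frac{|\grad f_\eps|^2}{f_\eps}\le Cm,\qquad\text{and so}\qquad
|\varphi_{f_\eps}|=\Big|\frac{2\lap f_\eps}{f_\eps}-\frac{|\grad f_\eps|^2}{f_\eps^2}\Big|\le\frac{Cm}{f_\eps}.
\]
The first bound gives the continuity of $i(f)$ and the convergence of $i(f_\eps)$, by dominated convergence.

With $K(z)=|z|^\gamma a(z)$, the collision operator reads
\[
q(g)=(K_{ij}*g)\,\partial_{ij}g-(K_{ij}*\partial_{ij}g)\,g .
\]
Since $|K(z)|\le C(1+|z|^{-1})$, the function $|K|*m$ is bounded. It follows that
\[
|q(f)|+|\grad q(f)|\le Cm,\qquad |q(f)-q(f_\eps)|\le C\eps m .
\]
For $\eps>0$ we may therefore differentiate under the integral sign, and \eqref{eq:variation} gives
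\[
-\partial_\tau i(f_\eps)=\int_{\R^3}\varphi_{f_\eps}q(f)\dd v=D(f_\eps)+\int_{\R^3}\varphi_{f_\eps}\big(q(f)-q(f_\eps)\big)\dd v .
\]
The last integrand is at most $Cm\cdot\eps m/(f+\eps m)$ in absolute value. This is bounded by $Cm$, and it tends to zero pointwise because $f>0$. Integrating over $[s,t]$ and using dominated convergence finishes the proof.
\end{proof}

\end{document}
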